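# A short proof of braided commutativity for the cohomology of a braided bialgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cóppola and Solotar proved that the Hochschild cochains of a Yetter–Drinfeld bialgebra with trivial coefficients are graded braided commutative up to homotopy. They assume that the group is abelian and that a suitable resolution of finite type exists, and their proof uses duoidal categories. We give a direct proof whose only homological input is the comparison theorem for projective resolutions. It works for every group and under weaker finiteness assumptions.

## 1. The theorem

Let $k$ be a field and $G$ a group. Let $\mathcal Y$ be the category of Yetter–Drinfeld modules over $kG$. Its objects are the $G$-graded vector spaces $V$ with a $G$-action such that $g\cdot V_t=V_{gtg^{-1}}$. Write $|v|\in G$ for the degree of a homogeneous element. The braiding is
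$$c(u\otimes v)=(|u|\cdot v)\otimes u .$$
On complexes, $c$ also carries the sign $(-1)^{pq}$ in homological bidegree $(p,q)$. The symbol $\simeq$ means chain homotopic.

Say that $V$ has *finite support* if $V_g=0$ for all but finitely many $g$. This holds exactly when $V^*$ is the direct sum of the spaces $(V^*)_g:=(V_{g^{-1}})^*$. In that case $V^*$ is an object of $\mathcal Y$, with $(g\cdot f)(v)=f(g^{-1}\cdot v)$.

Let $A$ be a bialgebra in $\mathcal Y$, with counit $\varepsilon$ and coproduct $\Delta(a)=a_{(1)}\otimes a_{(2)}$. Thus $\Delta$ is an algebra map for the product
$$(a\otimes b)(a'\otimes b')=a\,(|b|\cdot a')\otimes bb'. \tag{1}$$

Let $\mu:P\to A$ be an augmented complex of $A$-bimodules in $\mathcal Y$ that is a projective resolution of $A$ as an ordinary bimodule. The bar resolution is always an example. Choose a chain map of bimodules
$$\omega:P\to P\otimes_AP\qquad\text{with}\qquad(\mu\otimes_A\mu)\,\omega=\mu. \tag{2}$$
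It need not respect the $G$-action or the $G$-grading. The complex $C=\operatorname{Hom}_{A\text{-}A}(P,k)$ computes $H^\bullet(A,k)$. The cup product and its opposite are
$$f\cup h=(f\otimes_Ah)\,\omega,\qquad m(f\otimes h)=h\cup f .$$

Finally, put
$$X=k\otimes_AP\otimes_Ak .$$
This is a complex in $\mathcal Y$ with $C^n=X_n^*$. The map $\omega$ induces a chain map $\delta:X\to X\otimes X$.

**Theorem.**

**(a)** Without any finiteness assumption, $c\delta\simeq\delta$ by a $k$-linear homotopy.

**(b)** If every $X_n$ has finite support, then $C$ is a complex in $\mathcal Y$, and $mc\simeq m$ by a $k$-linear homotopy.

**(c)** If every $H_n(X)$ has finite support, then $H^\bullet(A,k)$, with the opposite cup product, is a graded braided commutative algebra in $\mathcal Y$. This applies under the hypothesis of (b), and also whenever every $H^n(A,k)$ is finite dimensional.

### Previous results

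For ordinary Hopf algebras, graded commutativity of $H^\bullet(A,k)$ is classical; see Farinati–Solotar [FS] and Suárez-Álvarez [SA]. Mastnak, Pevtsova, Schauenburg and Witherspoon [MPSW, Theorem 3.12 and Corollary 3.13] proved the braided version when suitable internal homs exist. Their result covers Yetter–Drinfeld modules over a Hopf algebra $H$ with bijective antipode when $A$ or $H$ is finite dimensional. Their proof compares two Alexander–Whitney maps on the bar construction. Negron [N] proved an analogous result for a different invariant, braided Hochschild cohomology with coefficients in the algebra itself.

The main theorem of Cóppola and Solotar [CS, Theorem 4.27 and Corollary 4.28] gives the conclusions of (b) and (c) under two assumptions:

- $G$ is abelian;
- $P_n\cong A\otimes V_n\otimes A$ with $V_n$ finite dimensional (as graded bimodules; see [CS, Remark 4.23]).

In that situation $X_n\cong V_n$, so our theorem contains theirs. They also prove (a) for the bar resolution, in an arbitrary braided category, by the Alexander–Whitney method [CS, Theorem 3.28].

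### What is new

The main contribution is the proof. The only earlier proof of the main theorem of [CS] that I know is the original one. It constructs a duoidal category of complexes of bimodules, a coduoid structure on $P$, and a double lax monoidal Hom functor. It then applies general theorems about duoids.

We work instead with the one-sided resolution $Q=k\otimes_AP$. The key observation is that the braiding $X\otimes Q\to Q\otimes X$ is $A$-linear, because $A$ acts trivially on $X$. The comparison theorem then shows that $\delta$ and $c\delta$ both come from a single diagonal $Q\to Q\otimes Q$. This proves (a), and (b) is its transpose. No duoidal categories, internal homs or simplicial methods are needed, and no result of [CS] or [MPSW] is used.

The hypotheses also become weaker. The group is arbitrary, and the assumption in (b) is just what is needed for $C$ to be $G$-graded. In (c) one may take the bar resolution, so no $G$-action on a small resolution has to be constructed.

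Comparing two products through their common unit is the idea of Eckmann and Hilton [EH], also used in [SA], [MPSW] and [CS]. Our use of a diagonal follows the classical comparison of cup and composition products in group cohomology [B, Chapter V].

## 2. Two standard facts

**Comparison theorem** (see [B, Chapter I]). *Let $F$ be a nonnegative complex of projective modules over a ring, and let $s:M\to N$ be a quasi-isomorphism of complexes of modules. Composition with $s$ is a bijection from homotopy classes of chain maps $F\to M$ to homotopy classes of chain maps $F\to N$.*

Indeed, let $K$ be the cone of $s$. Each complex $\operatorname{Hom}(F_n,K)$ is exact. Hence, for any chain map from $F$ to a shift of $K$, one can construct a null-homotopy by induction on $n$. So the total complex $\operatorname{Hom}(F,K)$ is exact, and $\operatorname{Hom}(F,s)$ is a quasi-isomorphism. Now take $H_0$.

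We refer to the implication $s\alpha\simeq s\beta\Rightarrow\alpha\simeq\beta$ as *cancelling $s$*.

**Tensor products of modules.** Let $M,N$ be right $A$-modules in $\mathcal Y$. The algebra (1) acts on $M\otimes N$ by
$$(u\otimes v)(a\otimes b)=u\,(|v|\cdot a)\otimes vb .$$
Indeed, acting by $a\otimes b$ and then by $a'\otimes b'$, or acting by their product, gives $u\,(|v|\cdot a)(|v||b|\cdot a')\otimes vbb'$. Restricting along $\Delta$ makes $M\otimes N$ a right $A$-module:
$$(u\otimes v)\,a=u\,(|v|\cdot a_{(1)})\otimes va_{(2)} .$$
This formula shows that a tensor product of $A$-linear morphisms of $\mathcal Y$ is $A$-linear.

If $x$ lies in a *trivial* module, meaning one on which $A$ acts through $\varepsilon$, then the counit axioms give
$$(x\otimes v)\,a=x\otimes va,\qquad (v\otimes x)\,a=v\,(|x|\cdot a)\otimes x. \tag{3}$$
In particular $k\otimes M=M=M\otimes k$ as $A$-modules, and a tensor product of trivial modules is trivial.

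## 3. Proof of (a)

Put $Q=k\otimes_AP$. Let $e:Q\to k$ be induced by $\mu$, and let $\pi:Q\to X=Q\otimes_Ak$ be the projection. Regard $X$ as a complex of trivial right $A$-modules. Then $e$ and $\pi$ are $A$-linear chain maps in $\mathcal Y$.

Since $A$ and all the $P_n$ are projective left $A$-modules, $\mu$ is a homotopy equivalence of complexes of left modules. Hence $e:Q\to k$ is a projective resolution of the right module $k$. As $k$ is a field, $e\otimes e$, $1_X\otimes e$ and $e\otimes1_X$ are quasi-isomorphisms too. In the three steps below, all maps and homotopies out of $Q$ are right $A$-linear.

**Step 1: lift $\delta$.** Composing $\omega$ with the projection $P\otimes_AP\to X\otimes Q$ induces a chain map $w:Q\to X\otimes Q$. It satisfies
$$(1\otimes\pi)\,w=\delta\pi,\qquad (1\otimes e)\,w\simeq\pi. \tag{4}$$
The equality is the definition of $\delta$. For the homotopy, cancel $\mu$ in (2) to get $(1\otimes_A\mu)\,\omega\simeq1_P$ as bimodule maps. Then apply $k\otimes_A-$ and compose with $\pi$.

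**Step 2: lift $c\delta$.** The braiding $c:X\otimes Q\to Q\otimes X$ is $A$-linear. Indeed, for $x\in X_p$ with $|x|=g$ and $v\in Q_q$, formula (3) gives
$$c\big((x\otimes v)a\big)=(-1)^{pq}\,(g\cdot v)(g\cdot a)\otimes x=c(x\otimes v)\,a .$$
So $cw:Q\to Q\otimes X$ is an $A$-linear chain map. By (4) and the naturality of $c$ with respect to $\pi$ and $e$,
$$(\pi\otimes1)\,cw=c\delta\pi,\qquad (e\otimes1)\,cw\simeq\pi. \tag{5}$$

**Step 3: both lifts come from one diagonal.** The comparison theorem gives a chain map $D:Q\to Q\otimes Q$ with $(e\otimes e)D\simeq e$. Cancelling $e$ gives
$$(1\otimes e)D\simeq1_Q\simeq(e\otimes1)D .$$
Together with (4) and (5), this yields
$$
\begin{aligned}
(1\otimes e)(\pi\otimes1)D&=\pi\,(1\otimes e)D\simeq\pi\simeq(1\otimes e)\,w,\\
(e\otimes1)(1\otimes\pi)D&=\pi\,(e\otimes1)D\simeq\pi\simeq(e\otimes1)\,cw .
\end{aligned}
$$
Cancel $1_X\otimes e$ in the first line and $e\otimes1_X$ in the second. We obtain $(\pi\otimes1)D\simeq w$ and $(1\otimes\pi)D\simeq cw$. Therefore
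$$\delta\pi=(1\otimes\pi)\,w\;\simeq\;(\pi\otimes\pi)D\;\simeq\;(\pi\otimes1)\,cw=c\delta\pi .$$

This homotopy is $A$-linear and takes values in the trivial module $X\otimes X$. It therefore factors through the surjection $\pi$, and $\delta\simeq c\delta$. ∎

The maps $\omega$, $w$ and $D$ were never required to respect the Yetter–Drinfeld structure. Only $e$ and $\pi$ were tensored with other maps or moved through the braiding.

## 4. Dualizing

### Proof of (b)

By finite support, $C=X^*$ is a complex in $\mathcal Y$, with differential $\partial f=fd$. Pair $C\otimes C$ with $X\otimes X$ by
$$\langle f\otimes h,\;x\otimes y\rangle=h(x)f(y).$$
Give $C\otimes C$ the differential $\partial$ adjoint to that of $X\otimes X$; the remark below treats the other sign convention.

The braiding is self-adjoint for this pairing. For homogeneous $f\in C^p$, $h\in C^q$, $x\in X_p$ and $y\in X_q$,
$$\langle c(f\otimes h),\,x\otimes y\rangle=(-1)^{pq}f(x)\,h(|f|^{-1}\cdot y)=\langle f\otimes h,\,c(x\otimes y)\rangle, \tag{6}$$
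because $f(x)=0$ unless $|x|=|f|^{-1}$. If $x\otimes y$ has any other homological bidegree, both pairings vanish.

For a linear map $\phi:X\to X\otimes X$ of fixed homological degree, define $\phi^t:C\otimes C\to C$ by $\phi^t(\xi)=\langle\xi,\phi(-)\rangle$. Then $m=\delta^t$ by definition, and $mc=(c\delta)^t$ by (6). Part (a) gives a map $T$ with $\delta-c\delta=dT+Td$. Transposing,
$$m-mc=T^t\partial+\partial T^t. \qquad ∎$$

*Remark on signs.* The differential used above is $\partial(f\otimes h)=(-1)^q\partial f\otimes h+f\otimes\partial h$. It makes the unsigned opposite product $m$ a chain map. One may instead use the differential $\partial f\otimes h+(-1)^pf\otimes\partial h$ and the signed opposite $(-1)^{pq}h\cup f$. The involution $f\otimes h\mapsto(-1)^{pq}f\otimes h$ exchanges the two conventions and commutes with $c$. So (b) holds in both.

### Proof of (c)

Since $k$ is a field, $H^n(A,k)=H_n(X)^*$ and $H(X\otimes X)=H(X)\otimes H(X)$. By finite support, each $H^n(A,k)$ is an object of $\mathcal Y$. The opposite cup product is the transpose of $H(\delta)$. By (a) we have $c\,H(\delta)=H(\delta)$, so formula (6), applied to $H(X)$, proves graded braided commutativity.

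The cup product on Hochschild cohomology is associative. Its unit is the class of $\varepsilon\mu$, which is $G$-invariant and of degree $1_G$. It remains to check that the opposite product is a morphism of $\mathcal Y$. The pairing is $G$-invariant and pairs degree $g$ with degree $g^{-1}$, so it suffices to show that $H(\delta)$ is a morphism of $\mathcal Y$.

The map $\mu\otimes_A\mu=\mu\circ(1\otimes_A\mu)$ is a quasi-isomorphism, because $\mu$ is a homotopy equivalence of complexes of left modules. By the comparison theorem, all maps $\omega$ satisfying (2) therefore give the same $H(\delta)$. We apply this twice.

- For $g\in G$, the map $g\omega g^{-1}$ is again a chain map of bimodules satisfying (2). Hence $H(\delta)$ is $G$-equivariant.
- For homogeneous $z\in P$, let $\omega'(z)$ be the component of $\omega(z)$ of degree $|z|$. The differentials and $\mu$ preserve $G$-degrees, and multiplication by a homogeneous element of $A$ translates them. So $\omega'$ is again a chain map of bimodules satisfying (2). Hence $H(\delta)$ preserves $G$-degrees. ∎

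## 5. The bar complex in any braided category

The proof of the theorem is complete. We add that the argument of Section 3 also proves the second result of Cóppola and Solotar, without Alexander–Whitney maps.

Let $\mathcal C$ be an additive braided monoidal category with biadditive tensor product and unit object $I$. Let $A$ be a bialgebra in $\mathcal C$, with unit $\eta$. Put $X_n=A^{\otimes n}$, with differential $\sum_{i=0}^n(-1)^id_i$. Here $d_0$ and $d_n$ apply $\varepsilon$ to the first and last factor respectively, and the other $d_i$ multiply factors $i$ and $i+1$. Let $\delta:X\to X\otimes X$ be deconcatenation, whose components $X_{p+q}\to X_p\otimes X_q$ are identities.

**Proposition** ([CS, Theorem 3.28]). *There is a homotopy $c\delta\simeq\delta$ in $\mathcal C$.*

*Proof.* Let $Q$ be the right bar resolution. Thus $Q_n=X_n\otimes A$, with the same differential except that $d_n$ multiplies the last two factors. Put $\pi=1\otimes\varepsilon$, and let $e:Q\to I$ be $\varepsilon$ in degree $0$. Tensor products of right modules carry the usual action defined by $\Delta$ and $c$. We check the ingredients of Section 3.

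*Comparison.* The maps $(-1)^{n+1}1\otimes\eta:Q_n\to Q_{n+1}$, with $Q_{-1}=I$, contract the augmented complex. So $e$, $e\otimes e$, $1_X\otimes e$ and $e\otimes1_X$ are homotopy equivalences in $\mathcal C$. If $K$ is the cone of any of them, then $\operatorname{Hom}_A(Q_n,K)=\operatorname{Hom}_{\mathcal C}(X_n,K)$ is exact. This is all that the proof of the comparison theorem used.

*Step 1.* Let $w:Q\to X\otimes Q$ be deconcatenation. It is an $A$-linear chain map, since the two terms that apply $\varepsilon$ at a cut cancel. It satisfies (4) with equalities.

*Step 2.* Let $\rho$ be the action on $Q$. The actions on $X\otimes Q$ and $Q\otimes X$ are $1\otimes\rho$ and $(\rho\otimes1)(1\otimes c_{X,A})$. Naturality and the hexagon axiom give
$$c_{X,Q}\,(1\otimes\rho)=(\rho\otimes1)(1\otimes c_{X,A})(c_{X,Q}\otimes1).$$
So $c_{X,Q}$ is $A$-linear, and (5) follows.

*Step 3* now gives an $A$-linear homotopy $\delta\pi\simeq c\delta\pi$, exactly as before. Any $A$-linear map $\phi$ from $X_n\otimes A$ to a trivial module equals $\phi\,(1\otimes\eta)\,\pi$, and $\pi$ is a split epimorphism in each degree. Hence the homotopy descends to $X$. ∎
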